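# Exact entanglement entropy and stationary negativity in chaotic charged dual-unitary circuits with impurities

Claude

*Autonomous unpublished manuscript*

**Abstract.** An impurity that breaks the charge conservation of a dual-unitary circuit leaves lasting correlations between its two sides. For a chaotic bulk these have been described only through the entanglement membrane picture, and it was not known whether they are quantum. We treat a random charged bulk of nearly maximal entangling power at any fixed charge-sector dimension $d\ge3$. For an arbitrary impurity, we prove a formula for the von Neumann entropy of one or two intervals at all times beyond the early-time regime. It confirms the membrane prediction in part, but shows that the predicted stationary values fail for intervals close to the impurity. We also prove that a chaotic bulk sustains volume-law stationary negativity. For an XY impurity and a symmetric initial state, we find the negativity up to a bounded error. The mutual information and the negativity undergo two distinct transitions as the intervals move apart.

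## 1 Introduction

A localized defect can change how a many-body system relaxes, even in regions that do not contain it. Dual-unitary circuits [3] are a convenient setting for this question, because their early-time dynamics from solvable states is known exactly [4], also in the presence of conserved charges [5]. At later times one usually relies on the quasiparticle picture for an integrable bulk and on the membrane picture [6] for a chaotic one.

Fraenkel and Rylands [1] recently applied both pictures to a charged bulk with a symmetry-breaking impurity. They considered two intervals of $2\ell$ sites, each at a distance $2r$ from the impurity. For a chaotic bulk, they predicted that the entropy eventually saturates a bound obtained by keeping only charge information. The stationary mutual information would then equal the classical mutual information of the outgoing charges. They left open whether any negativity survives.

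Microscopic support for such predictions is limited. The checks in Refs. [1,2] concern the averaged purity at large local dimension. Without an impurity, Foligno and Bertini [7] proved saturation of the analogous bound when the separation is much larger than the intervals, but not in the scaling limit. The general space-time duality result for the negativity [8] covers early times only.

In this paper we work at fixed $d$, with $r$ and $t$ free to scale with $\ell$, and without analytic continuation in a replica index. We obtain three results.

1. For every dual-unitary bulk, the entropy is at most the smallest of a few explicit membrane energies. For small $r/\ell$ this bound can lie extensively below the stationary prediction of Ref. [1].
2. For a random chaotic bulk and any impurity, the new bound is attained up to $O(\sqrt{\ell\log\ell})$.
3. For the XY impurity of Ref. [1] and a symmetric initial state, the mean stationary negativity is $\max\{0,\ell\log(1+\sin\pi\gamma)-4r\log d\}+O(1)$. It also obeys a volume law for a range of symmetry-broken initial states.

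Section 2 defines the model, and Section 3 reduces the circuit and derives the bound. Section 4 proves its saturation and compares the result with Ref. [1]. Section 5 treats the negativity, with one estimate deferred to the Appendix. We conclude in Section 6.

## 2 Setup and notation

We use the brickwork circuit of Ref. [1] on a very long chain. Each site is $\mathbb C^2\otimes\mathbb C^d$ with $d\ge3$. The first factor is the charge, with projectors $\Pi_0,\Pi_1$, and we call the second the internal space. In the first layer of every time step, a fixed unitary $U_{\rm imp}$ acts on sites $L,L+1$, with $L$ even.

Every other gate is a swap times $G=\sum_{j,k}(\Pi_j\otimes\Pi_k)G_{jk}$. We follow the world lines of right- and left-movers, so that two crossing lines are acted on by $G$. Dual unitarity means that each block $G_{jk}$ stays unitary when transposed on one line. Hence, for any combination $\omega$ of $\Pi_0,\Pi_1$ and any operator $Z$,
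$$\operatorname{tr}_2\big[G(\omega\otimes Z)G^\dagger\big]=\omega\operatorname{tr}Z .\tag{2.1}$$
This also holds with the lines exchanged, and in the presence of spectators.

**Initial states.** Neighbouring sites start in $|m\rangle=\sqrt{1-\theta}\,|\Phi_0\rangle+\sqrt\theta\,|\Phi_1\rangle$, where $\Phi_j$ is a Bell state of the two charge-$j$ sectors. For $\theta\neq1/2$, every charged solvable pair state of Ref. [1] has this form in suitable bases. Each site is in the state $\omega=[(1-\theta)\Pi_0+\theta\Pi_1]/d$. Its entropy is $s(\theta)=h(\theta)+\log d$, where $h$ is the binary entropy.

**Chaotic bulk.** We take all blocks $G_{jk}$ of all gates to be independent. Each is a dual-unitary gate dressed with independent Haar unitaries on its four legs, as in Ref. [9].

The entangling power $p$ is normalized to $0$ for the swap and $1$ for a perfect tensor. Equivalently, conjugation by a block leaves, on average, a fraction $1-p$ of the squared norm of a traceless one-line operator on that line alone. We require the mean entangling power to be
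$$p=1-\delta,\qquad \delta=d^{-2}.\tag{2.2}$$
Perfect tensors exist for all $d\ge3$ [10], so one may, for example, use a perfect tensor with probability $1-\delta$ and a swap otherwise. The value (2.2) is the dual-unitary point on the solvable line of Suzuki et al. [11]. These conditions are preserved when the blocks are transposed on one line or complex conjugated.

**Quantities of interest.** The intervals are $A_1=(L-2\ell-2r,L-2r]$ and its mirror image $A_2$, with $r\le\ell/2$. For nonempty $X\subseteq\{1,2\}$, let $A_X$ be the union of the corresponding intervals, and let $A=A_1\cup A_2$. We study the von Neumann entropy $S[\rho_{A_X}]$, the mutual information $\mathcal I$, and the negativity $\mathcal E=\log\|\rho_A^{T_2}\|_1$. We assume $t\ge\ell/2$, since earlier times are solved in Ref. [1].

We use the one-site channel $K(Z)=\sum_j\Pi_j\operatorname{tr}(\Pi_jZ)/d$ of Refs. [1,7], and write $K$ also for its tensor powers. It is unital and entanglement breaking, and it is an orthogonal projector for the Hilbert–Schmidt norm $\|\cdot\|_2$. Constants may depend on $d,\theta,U_{\rm imp}$, but never on $\ell,r,t$.

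**Impurity gates.** The impurity is arbitrary unless stated otherwise. Our example is $U_{\rm XY}(\gamma)$, which swaps the internal spaces and acts on the charges as $\exp\{\frac{i\pi}{4}[(1+\gamma)\sigma^x\sigma^x+(1-\gamma)\sigma^y\sigma^y]\}$.

## 3 Results for any dual-unitary bulk

### 3.1 Reduction of the circuit

We describe the left side; the right side is its mirror image. Let $R_j$, $j\ge1$, be the right-mover that reaches the impurity at step $j$, and let $L_k$ be the left-mover that leaves it at step $k$. For $k\le0$, $L_k$ denotes the initial partner of $R_{1-k}$.

The line $R_j$ crosses $L_k$ for $1-j<k<j$, in increasing order of $k$. This crossing has occurred by time $t$ if $j+k\le2t+1$. At time $t$, the interval $A_1$ contains
$$L_k\ \ (t-\ell-r<k\le t-r),\qquad R_j\ \ (t+r<j\le t+\ell+r).$$

Three groups of gates can be removed.

- Gates between two lines of $A_1$ are undone by a unitary on $A_1$.
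- Gates that create or involve an $L_k$ with $k>t-r$ act after the last contact of their lines with $A$. They cancel under the trace.
- The lines $L_k$ with $k\le t-\ell-r$ end outside $A$. We trace them out in increasing order of $k$, using (2.1). Every $R_j$ with $j>|t-\ell-r|$ then reaches the left-movers of $A_1$ in the state $\omega$, uncorrelated with everything else.

Up to unitaries on $A_1$ and on $A_2$, we therefore have $\rho_A=\omega^{\otimes2\ell}\otimes\rho_B$. Here $B$ consists of two registers $B_1,B_2$ of $\ell$ left-movers each. For $t\ge\ell+r$ the remaining circuit is that of $t=\ell+r$ with shifted gate labels. Time thus enters only through
$$\tau=\min(t,\ell+r).$$

Each register is built in steps $j=1,\dots,\tau+r$. In step $j$, $R_j$ crosses all lines already in the register. Its partner $P_j$ joins the register if $j\le\ell+r-\tau$. Otherwise we regard $P_j$ as a discarded purification of $\omega$. If $j\le\tau-r$, then $R_j$ hits the impurity and $L_j$ joins the register; otherwise $R_j$ is discarded. This gives four types of step, which occur in the following order.

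| Type | $L_j$ joins | $P_j$ | Number of steps |
|---|---|---|---|
| 1 | yes | kept | $n_1=\min(\tau-r,\ \ell+r-\tau)$ |
| 2 | no | kept | $n_2=\max(0,\ \ell+2r-2\tau)$ |
| 3 | yes | discarded | $n_3=\max(0,\ 2\tau-\ell-2r)$ |
| 4 | no | discarded | $n_4=\min(2r,\ 2\tau-\ell)$ |

Let $V$ be the product of the gates that $R_j$ meets in the register. Since $V$ conserves charge, applying it to the $R_j$ half of $|m\rangle$ is the same as applying its partial transpose $V^T$ to the $P_j$ half. Dual unitarity makes $V^T$ unitary. After this replacement no bulk gate acts on any $R_j$, so all impurity gates can be applied first.

The input is then a product over steps. Steps of types 1 and 3 supply the four-qudit state $|\chi\rangle=U_{\rm imp}|m\rangle|m\rangle$, with one $P$ and one $L$ on each side. Steps of types 2 and 4 supply a $P$ in the state $\omega$ on each side.

A kept $P$ acts on its register through a unitary that conserves every charge. Applying $K$ to $P$ and the register, before or after, removes this unitary. A discarded $P$ acts through the channel
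$$\mathcal N(Y)=\operatorname{tr}_P\big[V^TY(V^T)^\dagger\big],\tag{3.1}$$
which we call an absorption. It is insensitive to charge coherences of $P$. With $K$ acting on the register, unitarity and (2.1) give
$$K\mathcal N=\mathcal NK=K\otimes\operatorname{tr}_P .\tag{3.2}$$

### 3.2 Bound on the entanglement entropy

Fix $J\subseteq X$, and trace out of $\chi$ any side that is not in $X$. We define two numbers from the resulting state.

- $f_J$ is its entropy after $K$ is applied to both qudits of each side in $X\setminus J$.
- $g_J$ is $|J|\log d$ plus its entropy after the following operations. On each side in $X\setminus J$, trace out $P$ and apply $K$ to $L$. On each side in $J$, dephase the charge of $P$.

Set
$$F_J=|X|(\ell+n_2)\,s(\theta)+n_1f_J+n_3g_J+n_4|J|\,[s(\theta)+\log d].\tag{3.3}$$

**Proposition 1.** For every charged dual-unitary bulk, $S[\rho_{A_X}]\le\min_{J\subseteq X}F_J$.

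*Proof.* Apply $K$ to the registers in $X\setminus J$, which cannot lower the entropy. By (3.2), it moves to the input and removes the bulk gates on those sides. On the sides in $J$ the gates are unitary, and every discarded $P$ can be given a classical charge. Dropping its internal space raises the entropy by at most $\log d$. Dropping its classical charge does not raise the entropy. Adding these costs to the entropy of the input and of the factor $\omega^{\otimes|X|\ell}$ gives (3.3). ∎

## 4 Entanglement entropy with a chaotic bulk

### 4.1 Second moment of an absorption

At the entangling power (2.2), the second moment of an absorption does not depend on the size of the register.

**Lemma 2.** Let $Y$ act on a register, on $P$, and on any spectators. Suppose that $Y$ is independent of the gates of $\mathcal N$, is block diagonal in the charge of $P$, and obeys $KY=0$. Then
$$\mathbb E\|\mathcal NY\|_2^2=\|Y\|_2^2/d .$$

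*Proof.* Split $Y$ into blocks labelled by the charge $j$ of $P$ and by the charge strings $c,c'$ of the register in the ket and bra. Expand each internal space in Weyl operators, writing $\circ$ for the identity and $\bullet$ for any other one. The Haar factors remove cross terms between different Weyl strings, so squared norms evolve as probabilities.

A gate on a line $k$ with $c_k=c'_k$ acts by conjugation and obeys two rules.

1. If the line enters as $\circ$, then $P$ keeps its status $\circ$ or $\bullet$. This follows from (2.1).
2. If the line enters as $\bullet$, then $P$ leaves as $\circ$ with probability $\delta$, whatever its previous status.

If $P$ enters as $\circ$, the second rule is just $1-p=\delta$. For the other case, list $P$ first and recall that conjugation is an isometry. The $d^2-1$ strings $(\circ,\bullet)$ therefore receive a total weight $d^2-1$ from all input strings. The inputs $(\circ,\bullet)$ supply $(d^2-1)\delta$, and the inputs $(\bullet,\circ)$ supply nothing. Each of the $(d^2-1)^2$ inputs $(\bullet,\bullet)$ thus supplies $(1-\delta)/(d^2-1)=\delta$.

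For $c=c'$, the condition $KY=0$ says that every string has a $\bullet$ in the register. So $P$ ends as $\circ$ with probability $\delta$.

For $c\ne c'$, consider the last line on which the charges differ. There the ket and bra gates are independent, and their Haar factors spread the weight evenly over the $d^2$ Weyl operators of $P$. The probability of $\circ$ is again $\delta$, and both rules preserve this value afterwards.

The squared norm of the trace over $P$ is $d$ times the weight with $P$ in status $\circ$. This gives the factor $d\delta=1/d$ for each block. Blocks with different $j$ are processed by independent gates and have mean zero, so they do not interfere. ∎

### 4.2 Saturation of the bound

**Theorem 3.** For the chaotic bulk, any impurity and any $t\ge\ell/2$,
$$S[\rho_{A_X}]=\min_{J\subseteq X}F_J-O\big(\sqrt{\ell\log\ell}\big)$$
with probability $1-O(1/\ell)$.

*Proof.* Let $F=\min_JF_J-|X|\ell s(\theta)$, and restrict $\rho_B$ to the sides in $X$. By Proposition 1, it suffices to show that $S[\rho_B]\ge F-O(\sqrt{\ell\log\ell})$. We split $\rho_B$ into polynomially many terms and truncate each one separately, following an idea used for decoupling by Colomer and Winter [12].

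On each side, let layer $0$ consist of all input qudits of types 1 and 2. For $1\le k\le n_3$, let layer $k$ be the line $L$ of the $k$th step of type 3. Write $K^{(k)}$ for $K$ on layer $k$, and insert
$$\mathrm{id}=\sum_{a=0}^{n_3}K^{(0)}\cdots K^{(a-1)}\big(\mathrm{id}-K^{(a)}\big)+K^{(0)}\cdots K^{(n_3)}$$
at the input. We label the last term by $a=\infty$. This gives $O(\ell^2)$ terms, indexed by $a=(a_i)_{i\in X}$.

By (3.2), the absorptions on side $i$ up to and including the $a_i$th step of type 3 reduce to traces over $P$. If $a_i=\infty$, all of them do. Each term therefore has the form $\mathcal M_aQ_a\xi_a$, with the following ingredients.

- $\xi_a$ is the input with those $P$ traced out, the other discarded $P$ dephased in charge, and $K$ applied to the layers below $a_i$.
- $Q_a$ is the product of $\mathrm{id}-K^{(a_i)}$ over the sides with $a_i<\infty$.
- $\mathcal M_a$ is the channel formed by the remaining operations. It contains $M_a$ absorptions, all on sides with $a_i<\infty$.

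After $Q_a$ acts, those registers are annihilated by $K$, and by (3.2) they remain so. Lemma 2 thus applies to each remaining absorption. For any fixed $Z$ that is block diagonal in the charges of the discarded $P$,
$$\mathbb E\|\mathcal M_aQ_aZ\|_2^2\le d^{-M_a}\|Z\|_2^2,\qquad \|\mathcal M_aQ_aZ\|_1\le4\|Z\|_1 .\tag{4.1}$$

Next define the nested sets $J_0=\{i:a_i=0\}$, $J_k=\{i:a_i<k\}$ and $J_\infty=\{i:a_i<\infty\}$. Summing over steps gives
$$S(\xi_a)+M_a\log d=n_1f_{J_0}+|X|n_2s(\theta)+\sum_{k=1}^{n_3}g_{J_k}+n_4|J_\infty|[s(\theta)+\log d]+O(1),$$
where the error comes from the at most two steps $k=a_i$. Let $J$ be the set among $J_1,\dots,J_{n_3}$ with the smallest $g$, or $J=J_0$ if $n_3=0$. Then $J_0\subseteq J\subseteq J_\infty$. Also $f_{J_0}\ge f_J$, because $K$ is unital. Hence
$$S(\xi_a)+M_a\log d\ge F-O(1).\tag{4.2}$$

The state $\xi_a$ is a product of at most $2\ell$ states from a fixed finite list. Set $\Delta=C\sqrt{\ell\log\ell}$ and split $\xi_a=\xi'_a+\xi''_a$, where $\xi_a'$ carries the eigenvalues below $e^{-S(\xi_a)+\Delta}$. Then $\|\xi_a'\|_2^2\le e^{-S(\xi_a)+\Delta}$. For large enough $C$, Hoeffding's inequality gives $\operatorname{tr}\xi_a''\le\ell^{-4}$. Both parts are functions of $\xi_a$, so they remain block diagonal.

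Summing over $a$ and using (4.1) and (4.2), we obtain $\rho_B=Z'+Z''$ with
$$\mathbb E\|Z'\|_2=O\big(\ell^2e^{-(F-\Delta)/2}\big),\qquad\|Z''\|_1=O(\ell^{-2}).$$

Let $\Theta$ project onto the eigenvalues of $\rho_B$ above $e^{-F+2\Delta}$. Its rank is at most $e^{F-2\Delta}$, so
$$\mathbb E\operatorname{tr}\Theta\rho_B\le e^{(F-2\Delta)/2}\,\mathbb E\|Z'\|_2+O(\ell^{-2})=O(\ell^{-2}).$$
By Markov's inequality, $\operatorname{tr}\Theta\rho_B\le1/\ell$ with probability $1-O(1/\ell)$. In that event $S[\rho_B]\ge(1-1/\ell)(F-2\Delta)$, and $F=O(\ell)$. ∎

The proof also covers $1-\delta<p\le1$, which includes perfect tensors, with a small loss. The probabilities in the second rule become $1-p$ and $p/(d^2-1)$, both at most $1/(d^2-1)$. The lower bound is then weaker by at most $|X|(2\tau-\ell)\log[d^2/(d^2-1)]$.

### 4.3 Comparison with the membrane prediction

For $t\le\ell+r$, the energies $F_X$ and $F_\varnothing$ are the von Neumann limits of Paths I and II of Ref. [1]. Theorem 3 differs from that prediction in two ways.

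First, for two intervals there are the mixed configurations $J=\{1\}$ and $J=\{2\}$. One of them is the strict minimum at late times if, for instance, the impurity acts on one side only, raises its charge entropy, and $r/\ell>0$ is small.

For a reflection-symmetric impurity they can be omitted. Indeed, for commuting trace-preserving conditional expectations $E_1,E_2$, monotonicity of the relative entropy gives $S(E_1\rho)+S(E_2\rho)\ge S(\rho)+S(E_1E_2\rho)$. Applying this to $f$ and $g$ yields $F_{\{1\}}+F_{\{2\}}\ge F_\varnothing+F_{\{1,2\}}$. For such impurities, Theorem 3 proves the predicted curves up to $t=\ell+r$.

Second, Ref. [1] argues that Path II must eventually dominate because the cost of Path I keeps growing. In fact both freeze at $t=\ell+r$, so Path I can dominate forever. Let $\varphi$ be the joint charge distribution of $U_{\rm imp}(\omega\otimes\omega)U_{\rm imp}^\dagger$, with Shannon entropy $H(\varphi)$. For $X=\{1,2\}$ and $t\ge\ell+r$,
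$$F_\varnothing=4\ell s(\theta)+\ell[H(\varphi)-2h(\theta)],\qquad F_{\{1,2\}}=4\ell s(\theta)+4r[s(\theta)+\log d].\tag{4.3}$$
If $H(\varphi)>2h(\theta)$ and $r/\ell$ is small, the second energy is extensively smaller. By Proposition 1, no dual-unitary bulk can then attain the predicted value $F_\varnothing$. This does not affect the plots of Ref. [1], where $\ell=20$, $r=4$, $d=3$ and $F_\varnothing$ is the stationary minimum.

For $U_{\rm XY}$, the swap of internal spaces gives $g_{\{1\}}\ge3\log d>g_\varnothing$ for a single interval. Its stationary entropy is therefore $\ell s(\theta)+\ell s(\theta_{\rm imp})$, where $\theta_{\rm imp}$ is the mean outgoing charge. The stationary mutual information is
$$\mathcal I=\max\Big\{\ell I(\varphi),\ 2\ell[h(\theta_{\rm imp})-h(\theta)]-4r[s(\theta)+\log d]\Big\}+O\big(\sqrt{\ell\log\ell}\big),\tag{4.4}$$
with $I(\varphi)=2h(\theta_{\rm imp})-H(\varphi)$. The first branch is the classical value of Ref. [1], and the second is new.

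## 5 Stationary negativity with a chaotic bulk

Let $t\ge\ell+r$. In the original time direction, the first $\ell$ steps produce a state unitarily equivalent to $\omega^{\otimes2\ell}$. Each register then absorbs $2r$ qudits in the state $\omega$.

### 5.1 Large separations

Put $\eta=\theta^2+(1-\theta)^2$, so that $\|\omega\|_2^2=\eta/d$.

**Proposition 4.** For any impurity,
$$\mathbb E\,\mathcal E\le(2\eta)^\ell(\eta/d^2)^r .$$

*Proof.* Let $K_1$ be $K$ on $B_1$. By Lemma 2, the absorptions on side 1 give $\mathbb E\|\rho_B-K_1\rho_B\|_2^2\le(\eta/d^2)^{2r}(\eta/d)^{2\ell}$. Those on side 2 are unital channels and cannot increase this norm. The state $K_1\rho_B$ is separable, and partial transposition preserves $\|\cdot\|_2$. Hence $\|\rho_B^{T_2}\|_1\le1+(2d)^\ell\|\rho_B-K_1\rho_B\|_2$, and the claim follows from $\log(1+x)\le x$. ∎

The negativity thus vanishes exponentially when $r/\ell>\log(2\eta)/\log(d^2/\eta)$. For $\ell=20$, $r=4$, $d=3$ and $\theta=0.2$, its mean is below $0.016$ for every impurity.

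### 5.2 Persistent negativity

**Theorem 5.** Let the impurity be $U_{\rm XY}(\gamma)$ with $0<\gamma<1$. For $\theta=0$,
$$\mathbb E\,\mathcal E=\max\big\{0,\ \ell\log(1+\sin\pi\gamma)-4r\log d\big\}+O(1).\tag{5.1}$$
For every $0\le\theta<1/2$,
$$\mathbb E\,\mathcal E\ge\ell\log\big[(1-\theta)^2(1+\sin\pi\gamma)\big]-4r\log\frac{d}{1-\theta}-O(1).\tag{5.2}$$

*Proof.* At $\theta=0$, all incoming charges vanish. Each impurity gate emits the charge state $a_0|00\rangle+a_1|11\rangle$, with $a_0=\cos(\pi\gamma/2)$ and $a_1=i\sin(\pi\gamma/2)$. Writing $a_c=\prod_ka_{c_k}$, we have
$$\rho_B=\sum_{c,c'}a_c\bar a_{c'}\,|c,c\rangle\langle c',c'|\otimes Z_{cc'} .$$
After the impurity steps, $Z_{cc'}=W_cW_{c'}^\dagger/d^{2\ell}$, where $W_c$ is the unitary that the circuit applies to the internal spaces given $c$. At that stage $\rho_B$ is a private state in the sense of Ref. [13].

After partial transposition, the block $(c,c')$ lies in block row $(c,c')$ and block column $(c',c)$. No two blocks share a row or a column, so
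$$\|\rho_B^{T_2}\|_1=\sum_{c,c'}|a_ca_{c'}|\,\|Z_{cc'}^{T_2}\|_1 .\tag{5.3}$$

The diagonal blocks are maximally mixed and contribute $1$ in total. For $c\ne c'$, Lemma 2 gives $\mathbb E\|Z_{cc'}\|_2^2=d^{-2\ell-8r}$, and hence $\mathbb E\|Z_{cc'}^{T_2}\|_1\le d^{-4r}$. Since $\sum|a_ca_{c'}|=(1+\sin\pi\gamma)^\ell$, Jensen's inequality proves the upper bound in (5.1).

For the lower bound, keep only the pairs with $c_1=1$, $c_1'=0$ and $c_\ell\ne c'_\ell$. Their total weight is $w=\frac12\sin^2(\pi\gamma)(1+\sin\pi\gamma)^{\ell-2}$. Call their contribution to (5.3) $\Sigma$. The Appendix proves that, for each such pair and all $y>0$,
$$\Pr\big(\|Z_{cc'}^{T_2}\|_1<y\,d^{-4r}\big)\le Cy^2+C\ell(2/3)^\ell .\tag{5.4}$$
By Markov's inequality, the pairs for which this event occurs carry at most half the weight, except with twice that probability. Outside this exception, $\Sigma\ge ywd^{-4r}/2$.

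Write $\log^+=\max(0,\log)$. Integrating the tail bound over a range of $\log y$ of length $O(\ell)$ gives, for any $0<\kappa\le1$,
$$\mathbb E\log^+(\kappa\Sigma)\ge\log(\kappa wd^{-4r})-O(1).\tag{5.5}$$
Since $\mathcal E\ge\log^+\Sigma$, the choice $\kappa=1$ completes the proof of (5.1).

For general $\theta$, let $\Sigma_\theta$ be the sum of the trace norms of the same blocks of $\rho_B^{T_2}$. Again $\mathcal E\ge\log^+\Sigma_\theta$. On both sides, multiply the block $G_{11}$ of every gate between $L_1$ and an $R_j$ with $j\ge2$ by a complex number $z$. For $|z|=1$ the ensemble is unchanged.

Since $c_1=1$ and $c_1'=0$, the factor $z$ enters only through the ket. The blocks are thus polynomials in $z$, and $\log^+\Sigma_\theta(z)$ is subharmonic. Its average over the unit circle is at least its value at $z=0$.

At $z=0$, only the histories in which all $2\ell+4r-2$ lines $R_j$ with $j\ge2$ have charge $0$ survive. The first impurity gate contributes the coherence $(1-2\theta)a_1\bar a_0$. Hence $\Sigma_\theta(0)=\kappa\Sigma$, with $\kappa=(1-2\theta)(1-\theta)^{2\ell+4r-2}$. Equation (5.5) now gives (5.2). ∎

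For $\theta=0.2$ and $\gamma=1/2$, the coefficient of $\ell$ in (5.2) is $\log1.28>0$. Volume-law negativity therefore also occurs for these parameters of Ref. [1], once $r/\ell$ is small enough.

### 5.3 Comparing the mutual information and the negativity

At $\theta=0$, put $h_\gamma=h(\sin^2\frac{\pi\gamma}2)$ and $h'_\gamma=\log(1+\sin\pi\gamma)$. The latter is the Rényi-$\frac12$ entropy of the same distribution, so $h_\gamma'\ge h_\gamma$. To leading order, (4.4) and (5.1) give three stationary regimes in terms of $x=4r\log d/\ell$.

| Regime | $\mathcal I/\ell$ | $\mathbb E\,\mathcal E/\ell$ |
|---|---|---|
| $x<h_\gamma/2$ | $2h_\gamma-2x$ | $h'_\gamma-x$ |
| $h_\gamma/2<x<h'_\gamma$ | $h_\gamma$ | $h'_\gamma-x$ |
| $x>h'_\gamma$ | $h_\gamma$ | $0$ |

In the middle regime the mutual information has its classical value, yet the negativity is extensive. There, Theorem 3 also shows that the relative entropy between $\rho_B$ and the separable state $K\rho_B$ is subextensive. A similar sensitivity of the negativity is known for isotropic states [14].

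## 6 Conclusions

We have determined the von Neumann entropies of a chaotic charged dual-unitary circuit with an arbitrary impurity, at finite local dimension and in the scaling limit. The membrane picture holds once all of its configurations are included and their growth is stopped at $t=\ell+r$. The stationary correlations need not be classical: a symmetry-breaking impurity can sustain extensive negativity out to a separation proportional to the interval length.

The matching lower bounds use gates that are random in space and time, and extending them to a fixed Floquet gate remains open. So does the exact negativity at $0<\theta<1/2$, where we have only bounds, and at intermediate times.

## Appendix: Fourth moment of the partial transpose

We prove (5.4) by comparing the second and fourth moments of the partial transpose, as is done for states in Ref. [15].

Regard an operator $Y$ on the internal spaces of the two registers as a vector on four parties: $1,2$ for the ket and $1',2'$ for the bra. Let $\varrho=|Y\rangle\langle Y|$, and for a set $T$ of parties put $z(T)=\mathbb E\|\varrho_T\|_2^2$. Then
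$$z(T)=z(T^c)\le z(\varnothing)=\mathbb E\|Y\|_2^4,\qquad z(12')=\mathbb E\|Y^{T_2}\|_4^4 .$$
Put $\epsilon=1/(d^2-1)\le1/8$, so that $(1+\epsilon)\delta=\epsilon$ and $(1+\epsilon)(1-\delta)=1$.

If a vector depends linearly on a Haar unitary $u\in U(d)$, then
$$\mathbb E_u\|\varrho_T\|_2^2\le(1+\epsilon)\big(\|\mathbb E_u\varrho_T\|_2^2+\|\mathbb E_u\varrho_{T^c}\|_2^2\big).\tag{A.1}$$
This is a Khintchine-type inequality. In the Weingarten expansion, the two terms with equal permutations give the right-hand side. The other two are purities multiplied by $-1/[d(d^2-1)]$, and can be dropped.

**One crossing.** Let a right-mover cross register 1, of internal dimension $D$. The ket and bra see products of gates $V$ and $V'$. These are correlated, because they share the gates on lines with $c_k=c_k'$. However, $c_1\ne c_1'$, so the first gate of $V$ supplies an independent Haar unitary $u$ on the incoming leg. The resulting vector is
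$$|M\rangle=(V_{1R}\otimes\bar V'_{1'R'})\,|Y\rangle|\Phi_u\rangle_{RR'},\qquad|\Phi_u\rangle=(u\otimes\mathbb 1)|\Phi\rangle,$$
where $\Phi$ is a Bell state. We write $z_M$ for its mean purities.

Let $\Lambda_V(\cdot)=\operatorname{tr}_R[V(\cdot\otimes\mathbb 1/d)V^\dagger]$. For $1\in T$, Lemma 2 within one charge sector gives
$$\mathbb E\|\Lambda_V\varrho_T\|_2^2=\delta z(T)+(1-\delta)z(T\setminus1)/D.\tag{A.2}$$
Averaging over $u$ makes both inputs $R,R'$ maximally mixed. If party $1'$ is traced out, (2.1) then removes $V'$ and leaves $R'$ maximally mixed. The same holds for $1$, $V$ and $R$.

Suppose that $1\in T$ and $1'\notin T$, where $T$ may also contain spectators. Each term of (A.1) then involves only one of $V,V'$, so (A.2) gives
$$z_M(T\cup R')\le\mathcal R(T)/d,\qquad\mathcal R(T)=2\epsilon z(T)+\frac{z(T\setminus1)+z(T\cup1')}{D}.\tag{A.3}$$

If instead $1,1'\in T$, the first term of (A.1) is $\|\Lambda_V\Lambda_{V'}\varrho_T\|_2^2\le\|\Lambda_V\varrho_T\|_2^2$. The second is $\delta\|\varrho_T\|_2^2$. Thus
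$$z_M(T)\le2\epsilon z(T)+z(T\setminus1)/D .\tag{A.4}$$
The same inequalities hold on side 2, and with ket and bra exchanged.

**Impurity steps.** After $k$ steps, take $Y$ to be the unitary $W_cW_{c'}^\dagger$ built so far, divided by $D=d^k$. Then $z(\varnothing)=1$, and each single party has purity $1/D$. At $k=1$, $Y=\mathbb 1/d$.

The next step is one crossing on each side, followed by an exchange of the two new qudits. The new party $1$ contains the ket qudit from side 2, and the new party $2'$ contains the bra qudit from side 1. We can therefore apply (A.3) on both sides. Of the nine resulting terms, one is $z(12')$, four are single-party purities, and four are at most $1$. For $x_k=d^{2k}z_k(12')$, this gives
$$x_{k+1}\le4\epsilon^2x_k+8\epsilon+4 .$$
Similarly, applying (A.4) on side 1 and to the complementary set on side 2 gives
$$z_{k+1}(11')\le4\epsilon^2z_k(11')+2d^{-k}.$$
By induction,
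$$z_\ell(12')\le6d^{-2\ell},\qquad z_\ell(11')\le3d^{1-\ell}.\tag{A.5}$$

**Discarded right-movers.** Now $D=d^\ell$. Since $c_\ell\ne c_\ell'$, the outgoing leg carries a further independent Haar unitary $v$. We normalize the step as $|\tilde Y\rangle=d\langle\Phi_v|M\rangle$ and write $\tilde z$ for the new purities. Then $\mathbb E_v\tilde\varrho=\operatorname{tr}_{RR'}|M\rangle\langle M|$, so $\|Y\|_2^2$ is a martingale. After all $4r$ steps, $Z_{cc'}=d^{-4r}Y/D$.

Apply (A.1) to $v$, followed by (A.2) or (A.4). With $\lambda=(1+\epsilon)(1+2\epsilon)\le45/32<\sqrt2$, this gives
$$\tilde z(T)\le\mathcal R(T)\qquad(1\in T,\ 1'\notin T),\tag{A.6}$$
$$\tilde z(T)\le\lambda z(T)+(1+\epsilon)z(T\cup1)/D\qquad(1,1'\notin T).\tag{A.7}$$

For $T=\varnothing$ we need the sharper bound
$$\tilde z(\varnothing)\le z(\varnothing)+2d^8z(11').\tag{A.8}$$
To prove it, replace $\Phi_u$ by two Bell pairs $RQ$ and $R'Q'$, apply $V\otimes\bar V'$, and let $e$ be the reduced operator on $RQR'Q'$. By entanglement swapping, $\|\tilde Y\|_2^2=d^4\langle\phi|e|\phi\rangle$ for a unit vector $\phi$. The martingale increment is therefore at most $d^4\big\|e-\delta^2\|Y\|_2^2\mathbb 1\big\|_2$ in modulus.

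Write $e=(\Gamma\otimes\Gamma')\varrho_{11'}$, where $\Gamma$ is the channel from party 1 to $RQ$. Decompose $\Gamma=\mathcal D+\delta\mathbb 1\operatorname{tr}$, and likewise $\Gamma'$. Since $\Gamma$ is complementary to $\Lambda_V$, (A.2) implies $\mathbb E\|\mathcal D\varrho_T\|_2^2=(1-\delta)z(T)/D$ whenever $1\in T$. Moreover,
$$e-\delta^2\|Y\|_2^2\mathbb 1=(\mathcal D\otimes\Gamma')\varrho_{11'}+\delta\mathbb 1\otimes\mathcal D'\varrho_{1'},$$
and the two terms are orthogonal. A channel with input dimension $D$ multiplies squared Hilbert–Schmidt norms by at most $D$, so the first term has mean square at most $z(11')$. The second has mean square at most $\delta z(1')/D\le z(11')$. This proves (A.8).

**Iteration.** Steps on opposite sides commute, so we perform the $4r\le2\ell$ steps alternately on the two sides. As long as $z(\varnothing)\le2$, (A.5) and (A.7) give
$$z(11')=z(22')\le C\lambda^{2\ell}d^{-\ell}\le C(2/3)^\ell .$$
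Then (A.8) gives $z(\varnothing)\le1+C\ell(2/3)^\ell$, which closes the induction for large $\ell$. For bounded $\ell$, (5.4) is trivial.

For a single party $i$, the quantity $Dz(i)$ is multiplied by at most $2\epsilon$ in a step on its own side and by at most $\lambda$ in a step on the other side. In both cases a bounded term is added. Since $2\epsilon\lambda<1$, it stays bounded. Equations (A.5) and (A.6) then show that $D^2z(12')$ stays bounded too.

Finally, Hölder's inequality gives
$$d^{4r}\|Z_{cc'}^{T_2}\|_1=\frac{\|Y^{T_2}\|_1}{D}\ge\frac{\|Y\|_2^3}{\big(D^2\|Y^{T_2}\|_4^4\big)^{1/2}} .$$
The variable $\|Y\|_2^2$ has mean $1$ and variance at most $C\ell(2/3)^\ell$. Chebyshev's inequality for the numerator and Markov's inequality for the denominator yield (5.4). ∎
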